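\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exanonr}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Lattice simplices with binomial $h^*$-polynomial]
{Lattice simplices with binomial $h^*$-polynomial and codes of constant
age: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52B20; Secondary 94B05, 11B68}

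\begin{abstract}
Batyrev and Hofscheier classified the $d$-dimensional lattice simplices
with $h^*$-polynomial $1+h_k^*t^k$, $1<k<(d+1)/2$, in terms of simplex
codes over $\F_p$. We give a short self-contained proof. Comparing two
parallel hyperplanes of the code yields one linear relation for the
multiplicities of the columns of a generator matrix. This relation
replaces the theorems of MacWilliams and Bonisoli, as well as the theory
of Bernoulli numbers over $\F_{p^r}$. The one remaining ingredient is
the classical nonvanishing of $B_{1,\chi}$ for a prime modulus. We prove
it in half a page and show that the classification in turn implies it.
\end{abstract}


\maketitle

\section*{Introduction}

Let $\Delta\subset\R^d$ be a $d$-dimensional polytope with vertices in
$\Z^d$. Its \emph{$h^*$-polynomial} is defined by
\[
  1+\sum_{j\ge1}|j\Delta\cap\Z^d|\,t^j=\frac{h^*_\Delta(t)}{(1-t)^{d+1}},
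\]
and $\vol(\Delta)=h^*_\Delta(1)$ is its normalized volume. We consider
polytopes up to affine automorphisms of $\Z^d$. A \emph{pyramid} is the
convex hull of a facet and a vertex at lattice distance one from that
facet. A pyramid has the same $h^*$-polynomial as its base, so pyramids
may be left out of a classification.

Suppose that $h^*_\Delta=1+h_k^*t^k$ with $h_k^*\ne0$. The case $k=1$ was
settled by Batyrev and Nill \cite{BN}. For $k>1$ the polytope is a
simplex and $2k\le d+1$. The extreme case $2k=d+1$ is due to White
\cite{White} for $d=3$ and to Batyrev and Hofscheier \cite{BHWhite} in
general. The remaining range $1<k<(d+1)/2$ was classified by Batyrev and
Hofscheier in \cite{BH}, and our aim is a simpler proof of that result.

Put $n=d+1$. A lattice simplex $\Delta$ with vertices $u_1,\dots,u_n$ is
encoded by the finite group
\[
  \Lambda_\Delta=\Bigl\{x\in(\R/\Z)^n:\ \sum_{i=1}^n x_i\,(u_i,1)\in\Z^n\Bigr\}.
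\]
If $p\Lambda_\Delta=0$ for a prime $p$, then the identification of $a/p$
with $a\bmod p$ turns $\Lambda_\Delta$ into a \emph{linear code}, that
is, a subspace $C_\Delta\subseteq\F_p^n$. A \emph{generator matrix} of a
code is a matrix whose rows form a basis of it. A \emph{line} in
$\F_p^r$ will mean a one-dimensional subspace. A \emph{simplex matrix}
has as its columns one nonzero vector from each line in $\F_p^r$; these
are the generator matrices of the $r$-dimensional simplex codes. For
$p=2$ there is only one simplex matrix $S_r$, up to the order of the
columns.

\begin{mainthm}[Batyrev--Hofscheier \cite{BH}]
Let $\Delta$ be a $d$-dimensional lattice simplex, not a pyramid, with
$h^*_\Delta=1+h_k^*t^k$, where $h_k^*\ne0$ and $1<k<(d+1)/2$. Then
$\Lambda_\Delta\cong\F_p^r$ for a prime $p$ and some $r\ge2$. One has
$\vol(\Delta)=p^r$ and
\begin{equation}\label{eq:length}
  (p^r-p^{r-1})(d+1)=2k(p^r-1).
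\end{equation}
After a permutation of its columns, any generator matrix of $C_\Delta$
takes the following form:
\begin{enumerate}
\item if $p=2$, it is $(S_r,\dots,S_r)$ with $k/2^{r-2}$ blocks;
\item if $p>2$, it is $(A_1,-A_1,\dots,A_s,-A_s)$, where $s=k/p^{r-1}$
and $A_1,\dots,A_s$ are simplex matrices.
\end{enumerate}
Conversely, every matrix of this form with $r\ge2$ and $k>1$ arises from
such a simplex, which it determines up to isomorphism.
\end{mainthm}

This statement combines the theorem on the orders of elements and the
two Main Theorems (for $p=2$ and for $p>2$) in the introduction of
\cite{BH}.

The proof in \cite{BH} first derives Bonisoli's description of constant
weight codes \cite{Bon} from the MacWilliams extension theorem. To match
the columns in pairs $\{c,-c\}$, it then identifies them with elements
of $\F_{p^r}$ by means of the trace form, introduces Bernoulli numbers
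$B^{(r)}_{1,\chi}$ for characters of $\F_{p^r}^*$, and counts dimensions
in the group algebra of $\F_{p^r}^*$. The nonvanishing of
$B^{(r)}_{1,\chi}$ is reduced to the classical case $r=1$, which is
quoted. The pairing step is modelled on the Terminal Lemma of Morrison,
Stevens and Reid \cite{MS,Reid}, which Celaya \cite{Cel} has since
extended to noncyclic groups. The classification is applied in
\cite{HNT,Tsu}, where it is quoted from \cite{BH}; in \cite{Tsu} the
relation \eqref{eq:length} is recovered by double counting.

Our proof uses none of these results. Let $\mu(v)$ be the number of
columns equal to $v$ in a generator matrix of $C_\Delta$. Summing over
two parallel hyperplanes gives
\begin{equation}\label{eq:key}
  \sum_{a=1}^{p-1}a\,\mu(av)=\frac{k}{p^{r-2}}
  \qquad\text{for all }v\in\F_p^r\setminus\{0\}.
\end{equation}
For $p=2$ this is already the classification. For $p>2$, the even part
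of \eqref{eq:key} says that all lines contain equally many columns, and
the odd part forces $\mu(v)=\mu(-v)$. Since \eqref{eq:key} involves one
line at a time, only characters of $\F_p^*$ occur.

\begin{exanonr}
For $p=3$, the relation says that $\mu(v)+2\mu(-v)$ does not depend on
$v\ne0$. Hence $\mu(v)=\mu(-v)$, and every nonzero vector occurs
$k/3^{r-1}$ times as a column.
\end{exanonr}

Several of the ideas are borrowed. Sections \ref{sec:group} and
\ref{sec:exponent} condense arguments from \cite{BH}. Column
multiplicities and sums of weights over subcodes are standard tools in
coding theory (see \cite{BGG,Wood}), and the use of odd characters to
obtain a pairing goes back to \cite{MS}. The argument in Section
\ref{sec:nonvanishing} is classical. The simplification lies in the
relation \eqref{eq:key} and in reading off the whole classification from
it. We take for granted only the description of $h^*_\Delta$ by the
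fundamental parallelepiped, orthogonality of characters, Euler products
and the Fourier series of the sawtooth function.

Section \ref{sec:group} translates the hypotheses into properties of
$\Lambda_\Delta$, and Section \ref{sec:exponent} produces the prime $p$.
We establish \eqref{eq:key} in Section \ref{sec:codes} and deduce the
Main Theorem in Section \ref{sec:proof}. The nonvanishing statement used
there is proved in Section \ref{sec:nonvanishing}.

\section{The group $\Lambda_\Delta$ of a lattice simplex}
\label{sec:group}

For $x\in(\R/\Z)^n$ put $\hgt(x)=\sum_i\{x_i\}$, where
$\{x_i\}\in[0,1)$ represents $x_i$, and let
$\supp(x)=\{i:x_i\neq0\}$. We call $\hgt(x)$ the \emph{height} of $x$.
The following dictionary is standard.

\begin{prop}\label{prop:dictionary}
Let $\Delta$ be a lattice simplex with $n$ vertices.
\begin{enumerate}
\item One has $h^*_\Delta(t)=\sum_{x\in\Lambda_\Delta}t^{\hgt(x)}$, and
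so $\vol(\Delta)=|\Lambda_\Delta|$.
\item The simplex $\Delta$ is a pyramid if and only if some coordinate
vanishes identically on $\Lambda_\Delta$.
\item The group $\Lambda_\Delta$ determines $\Delta$ up to isomorphism,
and every finite subgroup of $(\R/\Z)^n$ with integral heights is of
this form.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Corollary 3.11]{BR}, the coefficient $h_j^*$ counts the lattice
points $\sum_i\lambda_i(u_i,1)$ with $0\le\lambda_i<1$ and last
coordinate $j$. This is (1).

In the basis $(u_1,1),\dots,(u_n,1)$, the ambient lattice becomes the
preimage $N\subset\R^n$ of $\Lambda_\Delta$, and $\Delta$ becomes
$\conv(e_1,\dots,e_n)$ in the affine lattice
$N\cap\{\sum_i x_i=1\}$, which generates $N$. The vertex $e_i$ has
lattice distance one from the opposite facet exactly when $x_i$ takes
only integer values on $N$. This gives (2). The same description
recovers $\Delta$ from $\Lambda_\Delta$, and it defines a lattice
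simplex for any finite subgroup with integral heights. This gives (3).
\end{proof}

\section{The exponent of $\Lambda_\Delta$ for $k<(d+1)/2$}
\label{sec:exponent}

\begin{prop}\label{prop:exponent}
Let $\Lambda\subset(\R/\Z)^n$ be a finite subgroup on which no
coordinate vanishes identically. If all nonzero elements have the same
height $k<n/2$, then $\Lambda\cong\F_p^r$ for a prime $p$ and some
$r\ge2$.
\end{prop}

\begin{proof}
Every $x\neq0$ satisfies $|\supp(x)|=\hgt(x)+\hgt(-x)=2k$. These
supports cover all $n>2k$ indices, so they are not all equal. A nonzero
multiple of $x$ has its support inside $\supp(x)$, and hence equal to
it. Therefore $\Lambda$ is not cyclic, and each nonzero coordinate of
$x$ has the same order as $x$.

Let $x,y\ne0$ have different supports. Their union has more than $2k$
elements, while $|\supp(x+y)|\le2k$. So $x_i=-y_i\neq0$ for some $i$,
and $x$ and $y$ have the same order. Two elements with equal supports
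can both be compared with a third whose support is different. Thus all
nonzero elements have the same order. It is a prime, because some
element has prime order.
\end{proof}

\section{Linear codes of constant age}
\label{sec:codes}

Write $[a]\in\{0,\dots,p-1\}$ for the representative of $a\in\F_p$. The
\emph{age} of $w\in\F_p^n$ is $\age(w)=\sum_i[w_i]$, which is $p$ times
the height of the corresponding point of $(\R/\Z)^n$.

In this section $A$ is an $(r\times n)$ generator matrix of a code all
of whose nonzero words have age $kp$. We denote its columns by
$c_1,\dots,c_n\in\F_p^r$ and put $\mu(v)=|\{i:c_i=v\}|$. The words of
the code are $yA=(y\cdot c_1,\dots,y\cdot c_n)$ for $y\in\F_p^r$.

\begin{prop}\label{prop:key}
The multiplicities $\mu(v)$ satisfy \eqref{eq:key}.
\end{prop}

\begin{proof}
Fix $v\ne0$ and let $H_t=\{y\in\F_p^r:y\cdot v=t\}$ for $t=0,1$. Both
hyperplanes have $p^{r-1}$ points, and only $H_0$ contains the origin.
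Hence
\[
  kp=\sum_{y\in H_1}\age(yA)-\sum_{y\in H_0}\age(yA)
    =\sum_{i=1}^n\Bigl(\sum_{y\in H_1}[y\cdot c_i]
                      -\sum_{y\in H_0}[y\cdot c_i]\Bigr).
\]
If $c_i$ is not a multiple of $v$, choose $z$ with $z\cdot v=1$ and
$z\cdot c_i=0$. Translation by $z$ maps $H_0$ onto $H_1$ and preserves
$y\cdot c_i$, so the $i$th term is zero. If $c_i=av$ with $0\le a<p$,
the $i$th term is $p^{r-1}a$. Thus $kp=p^{r-1}\sum_a a\,\mu(av)$.
\end{proof}

\begin{cor}\label{cor:lines}
Each line in $\F_p^r$ contains exactly $2k/p^{r-1}$ nonzero columns of
$A$, counted with multiplicity.
\end{cor}

\begin{proof}
Applied to $-v$, the relation \eqref{eq:key} reads
$\sum_{a=1}^{p-1}(p-a)\mu(av)=k/p^{r-2}$. Add this to \eqref{eq:key} and
divide by $p$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

Let $p$ be an odd prime. A character $\chi\colon\F_p^*\to\C^*$ is
\emph{odd} if $\chi(-1)=-1$, and \emph{even} otherwise. For odd $\chi$
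put
\[
  B_{1,\chi}=\frac1p\sum_{a=1}^{p-1}a\,\chi(a).
\]
The next statement is proved in Section \ref{sec:nonvanishing},
independently of the rest of the paper.

\begin{thm}[Dirichlet]\label{thm:nonvanishing}
For every odd character $\chi$ of $\F_p^*$ one has $B_{1,\chi}\neq0$.
\end{thm}

\begin{proof}[Proof of the Main Theorem]
By Propositions \ref{prop:dictionary} and \ref{prop:exponent}, we have
$\Lambda_\Delta\cong\F_p^r$ with $r\ge2$ and $\vol(\Delta)=p^r$.
Moreover, the nonzero words of $C_\Delta$ have age $kp$, and a generator
matrix $A$ has no zero column. There are $(p^r-1)/(p-1)$ lines in
$\F_p^r$, so Corollary \ref{cor:lines} gives
\[
  d+1=\frac{2k}{p^{r-1}}\cdot\frac{p^r-1}{p-1},
\]
which is \eqref{eq:length}. For $p=2$, the relation \eqref{eq:key} says
that each nonzero vector occurs $k/2^{r-2}$ times as a column. This
proves (1).

Let $p>2$, fix $v\neq0$, and let $\chi$ be an odd character. Multiply
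the relation \eqref{eq:key} for the vector $tv$ by $\chi(t)$ and sum
over $t\in\F_p^*$. Since $\sum_t\chi(t)=0$, the substitution $b=at$
gives
\[
  0=\sum_{a=1}^{p-1}\sum_{t\in\F_p^*}a\,\chi(t)\,\mu(atv)
   =pB_{1,\overline\chi}\sum_{b\in\F_p^*}\chi(b)\,\mu(bv).
\]
By Theorem \ref{thm:nonvanishing} the last sum vanishes. So the function
$b\mapsto\mu(bv)$ is a linear combination of even characters, and
$\mu(v)=\mu(-v)$. The $2k/p^{r-1}$ columns on each line therefore fall
into $s=k/p^{r-1}$ pairs $\{c,-c\}$. Number these pairs from $1$ to $s$
on every line, and form $A_j$ by taking one member of the $j$th pair
from every line. This proves (2).

Conversely, let $A$ be as in (1) or (2), with $r\ge2$. It has rank $r$
and no zero column. Its number of columns $d+1$ satisfies
\eqref{eq:length}, and so exceeds $2k$. For $y\ne0$, exactly $p^{r-1}$
columns $c$ of a simplex matrix satisfy $y\cdot c\neq0$. Hence each
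block $S_r$ contributes $2^{r-1}$ to $\age(yA)$, and each block
$(A_j,-A_j)$ contributes $p^r$. In both cases $\age(yA)=kp$, and
Proposition \ref{prop:dictionary} provides the required simplex and its
uniqueness.
\end{proof}

\section{Nonvanishing of $B_{1,\chi}$}
\label{sec:nonvanishing}

For a prime modulus the real character, usually the delicate case, is
settled by parity. For the other characters we use the inequality of de
la Vall\'ee Poussin and Mertens (see \cite{Dav}).

\begin{proof}[Proof of Theorem \ref{thm:nonvanishing}]
Suppose first that $\chi^2$ is trivial. For a generator $g$ of $\F_p^*$
we have $-1=\chi(-1)=\chi(g)^{(p-1)/2}$ with $\chi(g)=\pm1$, so
$(p-1)/2$ is odd. Then the integer
$pB_{1,\chi}\equiv\sum_a a=p(p-1)/2\pmod 2$ is odd, and hence nonzero.

Now let $\chi^2$ be nontrivial, and put $\psi=\overline\chi$. We regard
characters as functions on $\Z$ vanishing on $p\Z$, and write
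$L(\sigma,\psi)=\sum_{m\ge1}\psi(m)m^{-\sigma}$. The partial sums of
$\psi$ and $\psi^2$ are bounded. By partial summation, $L(\sigma,\psi)$
and $L(\sigma,\psi^2)$ converge and are differentiable for $\sigma>0$.

Put $\tau=\sum_{a=1}^{p-1}\chi(a)\sin(2\pi a/p)$. For every integer $m$,
\begin{equation}\label{eq:gauss}
  \sum_{a=1}^{p-1}\chi(a)\sin\frac{2\pi am}{p}=\tau\,\psi(m).
\end{equation}
Indeed, both sides vanish if $p\mid m$, and otherwise one substitutes
$b=am$. As $\chi$ is odd, the left side is a nonzero constant times the
discrete Fourier transform of $\chi$. Hence $\tau\neq0$. Divide
\eqref{eq:gauss} by $m$ and sum over $m\ge1$. The Fourier series
$\sum_{m\ge1}\sin(2\pi mx)/m=\pi(\frac12-x)$, valid for $0<x<1$, gives
\[
  \tau\,L(1,\psi)=\pi\sum_{a=1}^{p-1}\chi(a)\Bigl(\frac12-\frac ap\Bigr)
  =-\pi B_{1,\chi}.
\]

Assume that $B_{1,\chi}=0$. Then $L(\sigma,\psi)=O(\sigma-1)$ as
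$\sigma\to1^+$. Since $L(\sigma,\psi^2)$ stays bounded and
$\zeta(\sigma)\le1+1/(\sigma-1)$, the product
\[
  P(\sigma)=\zeta(\sigma)^3\,|L(\sigma,\psi)|^4\,|L(\sigma,\psi^2)|
\]
tends to $0$. On the other hand, for $\sigma>1$ the Euler products give
\[
  \log P(\sigma)=\sum_{\ell\text{ prime}}\ \sum_{j\ge1}
  \frac{3+4\re\psi(\ell^j)+\re\bigl(\psi(\ell^j)^2\bigr)}{j\,\ell^{j\sigma}}.
\]
The numerator is $3$ if $\ell=p$, and $2(1+\re\psi(\ell^j))^2$
otherwise. So $P(\sigma)\ge1$, a contradiction.
\end{proof}

\begin{rem}
The Main Theorem for an odd prime $p$ implies Theorem
\ref{thm:nonvanishing} for that prime, so every proof of the
classification must use or reprove it. To see this, suppose that
$B_{1,\chi}=0$ for an odd $\chi$. The rational linear system
\[
  f(-t)=-f(t),\qquad \sum_{a=1}^{p-1}a\,f(at)=0\qquad(t\in\F_p^*)
\]
has the solution $f=\chi$, and therefore also a nonzero integral
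solution $f$. Let $K=\max|f|$. Choose a generator $v$ of each line in
$\F_p^2$, and let $A$ contain the column $av$ exactly $K+f(a)$ times for
each $a\in\F_p^*$. For $y\ne0$, each of the $p$ lines with
$y\cdot v\ne0$ contributes $Kp(p-1)/2$ to $\age(yA)$. Thus $A$ defines a
simplex as in the Main Theorem, with $k=Kp(p-1)/2$ and
$d+1=K(p^2-1)$. But its columns cannot be arranged in pairs $\{c,-c\}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BHWhite}
V.~Batyrev and J.~Hofscheier, \emph{A generalization of a theorem of
G.~K.~White}, arXiv:1004.3411.

\bibitem{BH}
V.~Batyrev and J.~Hofscheier, \emph{Lattice polytopes, finite abelian
subgroups in $\mathrm{SL}(n,\C)$ and coding theory}, arXiv:1309.5312.

\bibitem{BN}
V.~Batyrev and B.~Nill, \emph{Multiples of lattice polytopes without
interior lattice points}, Mosc. Math. J. \textbf{7} (2007), 195--207.

\bibitem{BR}
M.~Beck and S.~Robins, \emph{Computing the continuous discretely},
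Springer, New York, 2007.

\bibitem{BGG}
K.~Bogart, D.~Goldberg and J.~Gordon, \emph{An elementary proof of the
MacWilliams theorem on equivalence of codes}, Information and Control
\textbf{37} (1978), 19--22.

\bibitem{Bon}
A.~Bonisoli, \emph{Every equidistant linear code is a sequence of dual
Hamming codes}, Ars Combin. \textbf{18} (1984), 181--186.

\bibitem{Cel}
M.~Celaya, \emph{On the linear span of lattice points in a
parallelepiped}, arXiv:1506.02331.

\bibitem{Dav}
H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer,
New York, 2000.

\bibitem{HNT}
A.~Higashitani, B.~Nill and A.~Tsuchiya, \emph{Gorenstein polytopes with
trinomial $h^*$-polynomials}, arXiv:1503.05685.

\bibitem{MS}
D.~R.~Morrison and G.~Stevens, \emph{Terminal quotient singularities in
dimensions three and four}, Proc. Amer. Math. Soc. \textbf{90} (1984),
15--20.

\bibitem{Reid}
M.~Reid, \emph{Young person's guide to canonical singularities}, Proc.
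Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987,
345--414.

\bibitem{Tsu}
A.~Tsuchiya, \emph{Scott-type inequalities for trinomial
$h^*$-polynomials}, arXiv:2610.35287.

\bibitem{White}
G.~K.~White, \emph{Lattice tetrahedra}, Canad. J. Math. \textbf{16}
(1964), 389--396.

\bibitem{Wood}
J.~A.~Wood, \emph{The structure of linear codes of constant weight},
Trans. Amer. Math. Soc. \textbf{354} (2002), 1007--1026.

\end{thebibliography}

\end{document}
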